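\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\bits}{\{-1,1\}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ol}{\overline}
\newcommand{\Find}{\texttt{FindVariables}}
\newcommand{\Roulette}{\texttt{Roulette}}
\newcommand{\Estimate}{\texttt{Estimate}}

\title{Sharper Bounds for Finding Relevant Variables\\ with Subcube Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
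We study how many subcube conditioning queries are needed to find the relevant variables of a $k$-junta distribution on $\bits^n$, up to error $\eps$ in total variation. Chen, Jayaram, Levi and Waingarten gave an upper bound of $(k/\eps^2)\cdot\mathrm{polylog}(k/\eps)\cdot\log n$ and a lower bound of $\Omega(\log\binom nk/\eps^2)$. We improve both:
\begin{itemize}
\item There is an algorithm that makes $O((k/\eps^2)\cdot\log k\cdot\log\log k\cdot\log n)$ queries and spends $O(n)$ time per query.
\item When $2k\le n\le k^{O(1)}$, every algorithm needs $\Omega((k/\eps^2)\cdot\log k\cdot\log n)$ queries, even if it may condition on arbitrary sets.
\end{itemize}
So $k\log n/\eps^2$ queries do not suffice in general, and for polynomially related $n\ge2k$ and $k$ the query complexity is determined up to a factor of $\log\log k$. The dependence on $\eps$ is exactly $1/\eps^2$.
\end{abstract}

\section{Introduction}

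A distribution $p$ on $\bits^n$ is a \emph{junta over} $J\subseteq[n]$ if its mass function $p(x)$ depends only on $x_J$. It is a \emph{$k$-junta} if this holds for some $J$ of size at most $k$. Such distributions were introduced by Aliakbarpour, Blais and Rubinfeld \cite{ABR16} as a model of feature selection. This paper is about the selection step itself. Given access to an unknown $k$-junta $p$, an algorithm must output a set $J$ with $|J|\le k$ such that $p$ is $\eps$-close in total variation to a junta over $J$. We call this task \emph{finding the relevant variables}.

With independent samples alone, the known learning algorithms \cite{ABR16,BE24,Ber25} take time about $n^k$. Beretta \cite{Ber25} showed that learning in that model is computationally equivalent to learning sparse parities with noise.

\textbf{Subcube conditioning queries.} In the subcube conditioning model \cite{CRS15,BC18}, an algorithm fixes the values of some coordinates and receives a sample of $p$ conditioned on those values. The model has led to efficient testers for uniformity \cite{CCKLW21,CM24}, equivalence \cite{AFL24} and monotonicity \cite{CCRSW25}. It is a special case of \emph{general conditioning} \cite{CRS15,CFGM16}, which allows conditioning on any subset of the domain.

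The closest earlier work is by Chen, Jayaram, Levi and Waingarten \cite{CJLW21}. Their main theorem finds the relevant variables with $\tilde O(k/\eps^2)\cdot\log n$ subcube conditioning queries. As their proof is written, the $\tilde O$ hides at least ten logarithms of $k$ or $k/\eps$. They also prove that $\Omega(\log\binom nk/\eps^2)$ general conditioning queries are necessary. To our knowledge neither bound has been improved. The lower bound has a simple meaning: there are $\log\binom nk$ bits to learn, and a query may reveal only $O(\eps^2)$ of them. This raises the following question.
\begin{quote}
\emph{Do $O(k\log n/\eps^2)$ queries suffice to find the relevant variables? If not, how large is the true overhead?}
\end{quote}

\subsection{Our results}

Throughout, $1\le k\le n$, and a logarithm inside asymptotic notation is read as being at least $1$.

\paragraph{Finding relevant variables.} Our algorithm reduces the overhead to $\log k\cdot\log\log k$. In particular, the overhead no longer depends on $\eps$.

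\begin{theorem}[Upper bound]\label{thm:upper}
There is a randomized algorithm which, given $k$, a parameter $\eps\in(0,1/4]$ and subcube conditioning access to a $k$-junta distribution $p$ on $\bits^n$, makes
\[
O\Big(\frac{k}{\eps^2}\cdot\log k\cdot\log\log k\cdot\log n\Big)
\]
queries and outputs a set $J\subseteq[n]$. With probability at least $9/10$, every variable in $J$ is relevant (so $|J|\le k$) and $p$ is $\eps$-close to a junta over $J$. The running time is $O(n)$ times the query bound.
\end{theorem}

\paragraph{Lower bound.} The answer to the first question above is no, even with general conditioning.

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $\eps_0>0$ and $k_0$ such that the following holds for all $k\ge k_0$, $n\ge2k$ and $0<\eps\le\eps_0$. Suppose an algorithm with general conditioning queries finds the relevant variables of every $k$-junta distribution on $\bits^n$ with probability at least $2/3$. Then its number of queries is
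\[
\Omega\Big(\frac{k}{\eps^2}\cdot\frac{\log k\cdot\log n}{\log(2\log n/\log k)}\Big).
\]
\end{theorem}

For $2k\le n\le k^{O(1)}$, the two theorems place the query complexity between
\[
\Omega(k\log^2k/\eps^2)\qquad\text{and}\qquad O(k\log^2k\cdot\log\log k/\eps^2)
\]
in both conditioning models. At $n=2k$ the previous lower bound was $\Omega(k/\eps^2)$. For all $2k\le n\le2^{\mathrm{polylog}(k)}$, our bounds are within a factor $O((\log\log k)^2)$ of each other.

We do not determine whether the factor $\log\log k$ is necessary, and for larger $n$ the gap between our bounds widens. Some decay of the overhead with $n$ is unavoidable. If running time is ignored, the cover method learns a $k$-junta from $O((2^k\log(1/\eps)+k\log n)/\eps^2)$ samples \cite{ABR16,Ber25}. So there is no overhead at all when $\eps$ is constant and $\log n\ge2^k$.

\paragraph{Learning $k$-junta distributions.} Run Theorem~\ref{thm:upper} with $\eps/4$. When it succeeds, $p$ is $(\eps/2)$-close to the junta over $J$ that has the same marginal on $J$. That marginal can be learned to error $\eps/2$ from $O(2^k/\eps^2)$ samples, which gives the following.

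\begin{corollary}\label{cor:learn}
A $k$-junta distribution can be learned to total variation distance $\eps$, with probability at least $4/5$, using $O((2^k+k\log k\cdot\log\log k\cdot\log n)/\eps^2)$ subcube conditioning queries. The running time is $O(n)$ times this bound.
\end{corollary}

For $k<n$ and $\eps\le1/120$, learning requires $\Omega((2^k+\log\binom nk)/\eps^2)$ queries \cite{CJLW21}. Hence Corollary~\ref{cor:learn} is optimal up to a constant factor when $k=O(1)$ and when $2\log\log n\le k<n$.

\subsection{Technical overview}

We keep the basic plan of \cite{CJLW21}. The algorithm maintains a set $J$ of relevant variables. It draws $x\sim p$, \emph{stars} (leaves free) a random set of coordinates outside $J$, and fixes the rest according to $x$. It then looks for starred coordinates whose conditional mean, or \emph{bias}, is nonzero. Such coordinates must be relevant.

\textbf{Two sources of logarithms.} The analysis in \cite{CJLW21} rests on a robust Pisier inequality from \cite{CCKLW21}. We use instead the chain rule along a random ordering of the coordinates. (Chain rules along a fixed ordering appear in \cite{BC18,AFL24}.) It shows that the squared biases sum to $\Omega(\eps^2)$ in expectation, as long as $p$ is $\eps$-far from the juntas over $J$. However, this sum may be spread over about $\log k$ scales of star density, and over about $\log k$ scales of bias magnitude. Dividing the work among all pairs of scales, in the manner of Levin \cite{Lev85}, would cost a factor of $\log^2k$.

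\textbf{Sharing queries among magnitudes.} Suppose every query stars each coordinate with probability $2^{-\ell}$. A coordinate with a small bias must be starred more often than this to be noticed. We cannot do so for all coordinates, because extra stars can erase biases: in a parity, one starred variable is biased but two are not.

Our subroutine $\Roulette$ gives each coordinate its own starring probability and runs $\ell$ short screening steps. A coordinate that already looks biased keeps its probability from then on. Every other coordinate tosses a fair coin and either doubles its probability or drops out. Discarding coordinates and reinvesting their budget is familiar from distilled sensing and sequential thresholding \cite{HCN11,MN14}, and the fair coin is the Russian roulette of Monte Carlo simulation. The fair coin is what handles the interference between stars. The bias that a coordinate sees is a multilinear function of the other coordinates' probabilities. It is therefore a martingale, \emph{whatever the screening steps decide}.

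One run thus serves $\ell$ scales of magnitude, so density $2^{-\ell}$ needs only about $(\log k)/\ell$ kinds of run. Summing over $\ell\le O(\log k)$ gives $\log k\cdot\log\log k$. To use the martingale we need biases that change little when a few more stars are added. Our main structural lemma shows that such biases carry a constant fraction of the total.

\textbf{Lower bound.} In the hard instance, $O(\log k)$ coordinates form an address, and each address selects a sparse random vector of biases for the other relevant coordinates. Its squared norm is $\Theta(\eps^2)$, split evenly among $\Theta(\log k)$ magnitudes. When $n\le k^{O(1)}$, any given number of queries at one address is well matched to only $O(1)$ of these magnitudes. Larger biases have already been seen, and smaller ones are still invisible. So all but an $O(1/\log k)$ fraction of the signal is wasted. To prove this we simulate conditional samples by Gaussian measurements, as studied in adaptive sensing \cite{ACD13}. We then use an adaptive form of the second moment method for sparse mixtures \cite{Ing97}.

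\section{Preliminaries}

We write $\log$ for the base-two logarithm and $\ol S=[n]\setminus S$. For $T\subseteq[n]$, a random set $S\sim\calS_\sigma(T)$ contains each element of $T$ independently with probability $\sigma$. A variable is \emph{relevant} if the function $p(x)$ depends on it. We let $d_J(p)$ be the least total variation distance from $p$ to a junta over $J$. Note that $d_J(p)$ can only decrease as $J$ grows. Running times count arithmetic operations and elementary random draws at unit cost.

\begin{definition}[Queries and biases]
Let $x$ be in the support of $p$ and let $S\subseteq[n]$. The query $(x,S)$ returns $y\sim p$ conditioned on $y_{\ol S}=x_{\ol S}$. The \emph{bias} of coordinate $i$ is
\[
\mu_i(x,S)=\E_{y\sim p}\big[\,y_i\ \big|\ y_j=x_j\text{ for all }j\notin S\cup\{i\}\,\big].
\]
\end{definition}

The following properties are immediate from the definition and the tower rule.

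\begin{fact}\label{fact:bias}
\emph{(a)} The value $\mu_i(x,S)$ is unchanged if we add $i$, or any irrelevant variable, to $S$.
\emph{(b)} If $i$ is irrelevant then $\mu_i(x,S)=0$.
\emph{(c)} If $S\subseteq S'$ and $x\sim p$, then $\mu_i(x,S')$ is the conditional expectation of $\mu_i(x,S)$ given the coordinates of $x$ outside $S'\cup\{i\}$.
\end{fact}

\begin{definition}[Stability]
Fix $J\subseteq[n]$ and $Z\subseteq\ol J$. A coordinate $i\in\ol J$ is \emph{$\alpha$-stable at $(x,Z)$} if
\[
\E_{A\sim\calS_\alpha(\ol J)}\big|\mu_i(x,Z\cup A)-\mu_i(x,Z)\big|\le\frac{|\mu_i(x,Z)|}{8}.
\]
\end{definition}

\section{Finding Relevant Variables}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. We first fix a grid of star densities. Let $L=\log(4k)$, $\eta=2^{-12}$ and $\sigma_b=(1-\eta)^b$. Let $B$ be the least integer with $\sigma_B\le1/(4k)$. For $b\in[B]$ put
\[
\Delta_b=\sigma_{b-1}-\sigma_b,\qquad \ell_b=\lceil\log(1/\Delta_b)\rceil,\qquad \alpha_b=2^{-\ell_b}.
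\]
Then $B=O(L)$, $\ell_b=\Theta(b)$, $\ell_b\ge12$, $\Delta_b/2<\alpha_b\le\Delta_b$ and $\sum_b\Delta_b\le1$. We also set
\[
\theta=\frac{\eps^2}{108k}\qquad\text{and}\qquad\phi(t)=\min\big\{t^2,\ \eps^{1/2}|t|^{3/2}\big\}.
\]
The function $\phi$ discounts biases larger than $\eps$. This is what keeps $\log(1/\eps)$ out of the final bound. The next lemma is proved in Section~\ref{sec:structural}.

\begin{lemma}[Main structural lemma]\label{lem:structural}
Let $p$ be a $k$-junta and let $J\subseteq[n]$ satisfy $d_J(p)\ge\eps$. Let $\calG_b(x,Z)$ be the set of $i\in\ol J$ that are $\alpha_b$-stable at $(x,Z)$ and have $\mu_i(x,Z)^2>\theta$. Then
\[
\sum_{b=1}^B\alpha_b\E_{\substack{x\sim p\\ Z\sim\calS_{\sigma_b}(\ol J)}}\Bigg[\sum_{i\in\calG_b(x,Z)}\phi\big(\mu_i(x,Z)\big)\Bigg]\ge\frac{\eps^2}{600}.
\]
\end{lemma}

The algorithmic component is the subroutine $\Roulette$, shown in Figure~\ref{fig:roulette}.

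\begin{lemma}\label{lem:roulette}
Let $x$ be in the support of $p$, and let $Z\subseteq\ol J$, $\ell\ge1$, $\tau\in(0,1]$ and $\delta\in(0,1/8]$. Write $\alpha=2^{-\ell}$. Then $\Roulette(J,x,Z,\ell,\tau,\delta)$ makes
\[
O\Big(\frac{\ell\log(2\ell)+\log(n/\delta)}{\alpha\tau}\Big)
\]
queries and outputs a subset of $\ol J$ with the following guarantees:
\begin{enumerate}
\item With probability at least $1-\delta$, the output contains only relevant variables.
\item If $i$ is $\alpha$-stable at $(x,Z)$ and $\alpha\tau<\mu_i(x,Z)^2\le\tau$, then $i$ is in the output with probability at least $\mu_i(x,Z)^2/(4\tau)$.
\end{enumerate}
\end{lemma}

A \emph{type} is a pair of integers $(b,r)$ with $b\in[B]$, $r\ge0$ and $\alpha_b^{\,r}>\theta$. It is responsible for squared biases in $(\alpha_b^{\,r+1},\alpha_b^{\,r}]$ at density $\sigma_b$. For a sufficiently large absolute constant $C$, define
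\[
\omega_{b,r}=\min\Big\{1,\big(\eps^2/\alpha_b^{\,r+1}\big)^{1/4}\Big\},\qquad
\pi_{b,r}=\frac{\omega_{b,r}\,\alpha_b^{\,r+1}}{2},\qquad
\delta_{b,r}=\frac{\omega_{b,r}^4}{Cn^3}.
\]
We have $\sum_{b,r}\pi_{b,r}\le\sum_b\alpha_b\le1$, so the algorithm in Figure~\ref{fig:find} is well defined.

\begin{figure}[t]
\begin{framed}
\noindent Algorithm $\Find(p,k,\eps)$

\smallskip
\noindent\textbf{Input:} Subcube conditioning access to $p$, an integer $k$, and $\eps\in(0,1/4]$.

\noindent\textbf{Output:} A set $J\subseteq[n]$.
\begin{enumerate}
\item Set $J=\emptyset$ and $T=\lceil10^6k/\eps^2\rceil$.
\item Repeat for $T$ rounds:
\begin{enumerate}
\item Pick type $(b,r)$ with probability $\pi_{b,r}$. With the remaining probability, skip the round.
\item Draw $x\sim p$ and $Z\sim\calS_{\sigma_b}(\ol J)$.
\item Add the output of $\Roulette(J,x,Z,\ell_b,\alpha_b^{\,r},\delta_{b,r})$ to $J$.
\end{enumerate}
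\item Output $J$.
\end{enumerate}
\end{framed}
\caption{The $\Find$ algorithm.}\label{fig:find}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemmas~\ref{lem:structural} and~\ref{lem:roulette}]
We begin by bounding the weights. Fix $b$. A type with $\omega_{b,r}=1$ has $\alpha_b\theta<\alpha_b^{\,r+1}\le\eps^2$, so there are at most $2+\log(108k)/\ell_b$ such types. The other weights are below $1$ and form a geometric progression with ratio $\alpha_b^{1/4}\le1/8$. Since $\ell_b=\Theta(b)$ and $b=O(L)$,
\begin{equation}\label{eq:weights}
\sum_r\omega_{b,r}=O(L/b)\qquad\text{and}\qquad\sum_r\omega_{b,r}\log(1/\omega_{b,r})=O(1).
\end{equation}

\emph{Queries.} By Lemma~\ref{lem:roulette} and \eqref{eq:weights}, the expected number of queries in one round is at most a constant times
\[
\sum_{b,r}\omega_{b,r}\Big(b\log L+\log(2n)+\log\frac1{\omega_{b,r}}\Big)
=O\big(L^2\log L+L\log L\cdot\log(2n)\big).
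\]
As $k\le n$, this is $O(L\log L\cdot\log(2n))$. Multiplying by $T$ gives the claimed bound in expectation. We halt the algorithm if it is about to exceed $100$ times this bound. By Markov's inequality this happens with probability at most $1/100$. The rest of the proof concerns the algorithm without this cutoff.

\emph{No irrelevant variable is added.} We have $\omega_{b,r}^4\alpha_b^{\,r+1}\le\eps^2$. So the probability that some round adds an irrelevant variable is at most
\[
T\sum_{b,r}\pi_{b,r}\delta_{b,r}\le\frac{T\eps^2}{Cn^3}\sum_{b,r}\omega_{b,r}=O\Big(\frac{kL\log L}{Cn^3}\Big),
\]
which is at most $1/100$ when $C$ is large.

\emph{Progress.} Consider a round that starts with $d_J(p)>\eps$. Fix $b$, $x$, $Z$ and $i\in\calG_b(x,Z)$, and let $a=\mu_i(x,Z)$. The variable $i$ is relevant because $a\ne0$. Since $\theta<a^2\le1$, there is a type $(b,r)$ with $\alpha_b^{\,r+1}<a^2\le\alpha_b^{\,r}$. For this type,
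\[
\phi(a)=a^2\min\big\{1,(\eps^2/a^2)^{1/4}\big\}\le\omega_{b,r}\,a^2,
\qquad\text{and so}\qquad
\pi_{b,r}\cdot\frac{a^2}{4\alpha_b^{\,r}}\ge\frac{\alpha_b\,\phi(a)}{8}.
\]
The law of $(x,Z)$ depends on the type only through $b$. Lemmas~\ref{lem:roulette} and~\ref{lem:structural} therefore show that the round adds at least $\eps^2/4800$ new relevant variables in expectation.

Let $\beta$ be the probability that the final set has $d_J(p)>\eps$. By monotonicity, each round starts with $d_J(p)>\eps$ with probability at least $\beta$. There are at most $k$ relevant variables, so $T\beta\eps^2/4800\le k$. Hence $\beta\le1/100$.

The three failure probabilities sum to less than $1/10$. Each query takes $O(n)$ time to prepare and process, and the time spent choosing types is of lower order.
\end{proof}

\begin{figure}[t]
\begin{framed}
\noindent Subroutine $\Roulette(J,x,Z,\ell,\tau,\delta)$

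\smallskip
\noindent Let $\alpha=2^{-\ell}$ and $\gamma=\sqrt{\alpha\tau}$. For $s\in[0,1]^{\ol J}$, write $A\sim s$ for a set that contains each $i\in\ol J$ independently with probability $s_i$.

\smallskip
\noindent $\Estimate(s,m)$: For $t=1,\dots,m$, draw $A_t\sim s$ and let $y^{(t)}$ be the answer to the query $(x,Z\cup A_t)$. For each $i$ with $s_i>0$, return
\[
e_i=\frac{1}{m\sqrt{s_i}}\sum_{t=1}^m y^{(t)}_i\,\ind[i\in A_t].
\]
\begin{enumerate}
\item Set $s_i=\alpha$ for all $i\in\ol J$, and mark all these coordinates \emph{active}.
\item For levels $j=0,\dots,\ell-1$:
\begin{enumerate}
\item Run $\Estimate(s,\lceil4000\ln(16\ell)/\gamma^2\rceil)$.
\item \emph{Freeze} every active $i$ with $|e_i|\ge\gamma/4$. It is no longer active, and $s_i$ never changes again.
\item Toss an independent fair coin for every $i$ that is still active. On heads, double $s_i$. On tails, \emph{discard} $i$: set $s_i=0$ and make it inactive.
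\end{enumerate}
\item Run $\Estimate(s,\lceil4000\ln(2n/\delta)/\gamma^2\rceil)$. Output all $i$ with $s_i>0$ and $|e_i|\ge\gamma/20$.
\end{enumerate}
\end{framed}
\caption{The $\Roulette$ subroutine.}\label{fig:roulette}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:roulette}]
The query bound can be read from Figure~\ref{fig:roulette}. Each $s_i$ doubles at most $\ell$ times, so it always lies in $\{0\}\cup[\alpha,1]$. Let
\[
M_i(s)=\E_{A\sim s}\big[\mu_i(x,Z\cup A)\big].
\]
By Fact~\ref{fact:bias}(a), each term $y_i^{(t)}\ind[i\in A_t]$ in $\Estimate(s,m)$ has mean $s_iM_i(s)$. It lies in $[-1,1]$ and has variance at most $s_i$. Call $e_i$ \emph{accurate} if $|e_i-\sqrt{s_i}M_i(s)|\le\gamma/40$. Apply Bernstein's inequality with deviation $u=\gamma\sqrt{s_i}/40$, noting that $u\le s_i/40$ because $\gamma^2\le\alpha\le s_i$. Conditioned on everything before the call, we get
\begin{equation}\label{eq:bernstein}
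\Pr[e_i\text{ is not accurate}]\le2\exp\Big(-\frac{mu^2}{2s_i+4u/3}\Big)\le2e^{-m\gamma^2/4000}.
\end{equation}
This is at most $1/(8\ell)$ in Step 2 and at most $\delta/n$ in Step 3.

An irrelevant variable has $M_i(s)=0$, so it is output only if its last estimate is inaccurate. A union bound gives the first guarantee.

For the second, fix $i$ as in the statement and let $a=\mu_i(x,Z)$. Let $j^*$ be the least integer $j\ge0$ with $2^ja^2\ge\tau$. Then $j^*\le\ell$ and $2^{-j^*}\ge a^2/(2\tau)$. Toss the $\ell$ coins of $i$ in advance, and fix any outcome in which the first $j^*$ are heads. These outcomes have total probability $2^{-j^*}$. It therefore suffices to show that $i$ is now output with probability at least $1/2$.

Let $s^{(j)}$ be the vector $s$ at the start of level $j$, and let $s^{(\ell)}$ be its final value. Consider
\[
G(s)=\E_{A\sim s}\big|\mu_i(x,Z\cup A)-a\big|.
\]
This function does not depend on $s_i$ and is multilinear in the other entries. Condition on everything up to the coin tosses of level $j$. The entries $s^{(j+1)}_{i'}$ for $i'\ne i$ are then independent, with means $s^{(j)}_{i'}$. Hence $G(s^{(0)}),\dots,G(s^{(\ell)})$ is a nonnegative martingale. Stability says that $G(s^{(0)})\le|a|/8$. By Doob's maximal inequality, with probability at least $3/4$,
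\begin{equation}\label{eq:persist}
|M_i(s^{(j)})-a|\le G(s^{(j)})\le|a|/2\qquad\text{for all }j=0,\dots,\ell.
\end{equation}
By \eqref{eq:bernstein}, all estimates computed for $i$ are accurate except with probability $1/8+\delta/n\le1/4$. So both events hold with probability at least $1/2$. We show that they force $i$ into the output.

First, $i$ is never discarded. If $j^*=\ell$, all its coins are heads. If $j^*<\ell$ and $i$ is still active at level $j^*$, then $s_ia^2=2^{j^*}\alpha a^2\ge\gamma^2$. This gives $|e_i|\ge\gamma/2-\gamma/40$, so $i$ is frozen before it uses another coin.

Next, the final value of $s_i$ satisfies $\sqrt{s_i}\,|a|\ge3\gamma/20$. If $i$ was frozen, then accuracy and \eqref{eq:persist} at that level give $\frac32\sqrt{s_i}\,|a|\ge\gamma/4-\gamma/40$, which is the claim. Otherwise $s_i=1$ and $|a|>\gamma$.

Finally, \eqref{eq:persist} with $j=\ell$ shows that the last estimate satisfies $|e_i|\ge3\gamma/40-\gamma/40=\gamma/20$.
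\end{proof}

\section{Lower Bound for Finding Relevant Variables}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}, and its notation is local to it. We take $k$ large. Every $o(1)$ tends to zero as $k\to\infty$, uniformly in $n\ge2k$ and $\eps$. Write $\kappa=\log(2\log n/\log k)\ge1$.

\subsection{Construction of the hard distributions}

Let $d=\lceil2\log k\rceil$, $h=k-d$ and $g=\lfloor n/k\rfloor\ge2$. The first $d$ bits of $x\in\bits^n$ form its \emph{address} $a(x)$. Among the other coordinates, fix disjoint blocks $I_1,\dots,I_h$ of size $g$. Let $R$ be the set of powers of two in $[k^{1/8},k^{1/4}]$, so that $|R|=\Theta(\log k)$. For a parameter $\nu\in(0,1/2]$ chosen below and each $r\in R$, put
\[
\beta_r=\frac rk,\qquad\nu_r=\frac{\nu}{\sqrt{r|R|}}.
\]
A random instance consists of the following independent choices:
\begin{itemize}
\item For each block $j\in[h]$, a uniformly random \emph{hidden coordinate} $i_j\in I_j$.
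\item For each $j\in[h]$ and each address $a$, a value $v_j(a)$. It equals $\nu_r$ with probability $\beta_r$ for each $r\in R$, and equals $0$ otherwise.
\end{itemize}
Let $\xi$ be a standard Gaussian and let $f(t)=\frac12+\frac12\Pr[t+\xi>0]$. Define
\[
F(x)=\sum_{j=1}^hv_j(a(x))\,x_{i_j}\qquad\text{and}\qquad p(x)=\frac43\cdot2^{-n}f(F(x)).
\]
Flipping all hidden coordinates negates $F$, and $f(t)+f(-t)=3/2$. So $p$ is a probability distribution. It is a $k$-junta with full support.

Call the instance \emph{regular} if both of the following hold for every $r\in R$:
\begin{enumerate}
\item[(i)] For each address $a$, at most $2r$ blocks $j$ have $v_j(a)=\nu_r$.
\item[(ii)] For each block $j$, at least a $\beta_r/2$ fraction of the addresses $a$ have $v_j(a)=\nu_r$.
\end{enumerate}
There are between $k^2$ and $2k^2$ addresses, and $r\ge k^{1/8}$. Chernoff and union bounds show that the instance is regular with probability $1-o(1)$.

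\begin{lemma}\label{lem:far}
There is an absolute constant $c>0$ such that, for a regular instance, $d_J(p)\ge c\nu$ whenever $J$ misses at least $h/100$ hidden coordinates.
\end{lemma}

\begin{proof}
Write $F=X+Y$, where $Y$ collects the terms of the missed coordinates. Let $x'$ be $x$ with those coordinates flipped. Any junta over $J$ gives $x$ and $x'$ the same mass. So, with $x$ uniform in the expectation,
\[
d_J(p)\ge\frac14\sum_x|p(x)-p(x')|=\frac13\E_x\big|f(X+Y)-f(X-Y)\big|.
\]
Given the address $a$, the variables $X$ and $Y$ are independent weighted sums of random signs. By (i), each has variance at most $2\nu^2\le1/2$. Let $s(a)^2$ be the variance of $Y$. Chebyshev's inequality gives $|X|\le1$ with probability at least $1/2$. Since $\E Y^4\le3s(a)^4$, the Paley--Zygmund inequality gives $|Y|\ge s(a)/2$ with probability at least $3/16$.

The function $f$ is increasing, and $f'\ge f'(2)>0$ on $[-2,2]$. So when both events occur, $|f(X+Y)-f(X-Y)|\ge f'(2)s(a)$. Thus $d_J(p)\ge f'(2)\E_a[s(a)]/32$. Finally, (ii) gives $\E_a[v_j(a)^2]\ge\nu^2/(2k)$ for every $j$. Using $s(a)\le2\nu$ and $h\ge k/2$,
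\[
\E_a[s(a)]\ge\frac{\E_a[s(a)^2]}{2\nu}\ge\frac{1}{2\nu}\cdot\frac h{100}\cdot\frac{\nu^2}{2k}\ge\frac{\nu}{800}.\qedhere
\]
\end{proof}

We set $\nu=2\eps/c$ and $\eps_0=c/4$.

\subsection{Proof of Theorem~\ref{thm:lower}}

Suppose an algorithm as in the theorem makes at most $q$ queries. A \emph{measurement} at a point $x$ returns $F(x)+\xi$, with a fresh standard Gaussian $\xi$. Measurements can simulate a query to any nonempty set $A$, as follows. Pick $x\in A$ uniformly, measure at $x$, and toss a fair coin. Return $x$ if the coin is heads or the measurement is positive, and otherwise try again. An attempt at $x$ succeeds with probability $f(F(x))\ge1/2$. So the returned point has law $p$ conditioned on $A$, and at most two measurements are used in expectation.

Stop the simulation after $Q=200q$ measurements, and pad it if it ends earlier. This gives an algorithm that makes exactly $Q$ adaptive measurements and succeeds on every instance with probability at least $2/3-1/100$. We may assume
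\begin{equation}\label{eq:Qsmall}
Q\le k\ln k\cdot\ln n/\nu^2,
\end{equation}
since otherwise the theorem already holds.

Say that block $j$ is \emph{solved} if the output satisfies $J\cap I_j=\{i_j\}$. Suppose the instance is regular and the algorithm succeeds. By Lemma~\ref{lem:far}, $J$ contains at least $0.99h$ hidden coordinates. Since $|J|\le k$, it has at most $d+0.01h$ other elements. So at least $0.98h-d$ blocks are solved, and for large $k$,
\begin{equation}\label{eq:solved}
\E[\text{number of solved blocks}]\ge0.63h.
\end{equation}

Let $x^{(t)}$ be the $t$-th point measured and let $a_t$ be its address. Put $m_r=\lfloor\ln k/(100\nu_r^2)\rfloor$. Measurement $t$ is \emph{late for block $j$} if, for some $r$, we have $v_j(a_t)=\nu_r$ and at least $m_r$ earlier measurements were made at address $a_t$. Define
\[
W_j=\sum_{t\text{ late for }j}v_j(a_t)^2,\qquad
z=\begin{cases}0&\text{if }n\le k^2,\\ \frac18\ln n&\text{if }n>k^2.\end{cases}
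\]
Block $j$ is \emph{exposed} if $W_j>z$. The next two lemmas are proved in Sections~\ref{sec:exposed} and~\ref{sec:unexposed}.

\begin{lemma}\label{lem:exposed}
For a regular instance, every execution exposes $O\big(Q\nu^2\kappa/(\log k\cdot\log n)\big)$ blocks.
\end{lemma}

\begin{lemma}\label{lem:unexposed}
For every $j$, the probability that block $j$ is solved and not exposed is at most $1/2+o(1)$.
\end{lemma}

Combining them with \eqref{eq:solved}, and recalling that the instance is regular with probability $1-o(1)$, we get
\[
0.63h\le\Big(\frac12+o(1)\Big)h+O\Big(\frac{Q\nu^2\kappa}{\log k\cdot\log n}\Big).
\]
Since $h\ge k/2$, $\nu=\Theta(\eps)$ and $Q=200q$, Theorem~\ref{thm:lower} follows.\qed

\subsection{Proof of Lemma~\ref{lem:exposed}}\label{sec:exposed}

Let $Q_a$ be the number of measurements at address $a$, and let $u_{a,r}=Q_a\nu_r^2$. Call a pair $(a,r)$ \emph{heavy} if $Q_a>m_r$. A heavy pair has $u_{a,r}>(\ln k)/100$. The quantity $W_j$ is at most the sum of $u_{a,r}$ over heavy pairs with $v_j(a)=\nu_r$. We claim that
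\[
\ind[W_j>z]\le200\sum_{\substack{(a,r)\text{ heavy}\\ v_j(a)=\nu_r}}\min\Big\{1,\frac{u_{a,r}}{\ln n}\Big\}.
\]
Suppose $W_j>z$. If $n\le k^2$, the sum is nonempty and each term is at least $1/200$. If $n>k^2$, then $W_j>\frac18\ln n$ makes the sum at least $1/8$. This proves the claim.

Now sum over $j$, using (i) and the identity $r=\nu^2Q_a/(|R|\,u_{a,r})$. The number of exposed blocks is at most
\[
400\sum_{(a,r)\text{ heavy}}r\min\Big\{1,\frac{u_{a,r}}{\ln n}\Big\}
=\frac{400\nu^2}{|R|}\sum_aQ_a\sum_{r:\,(a,r)\text{ heavy}}\min\Big\{\frac1{u_{a,r}},\frac1{\ln n}\Big\}.
\]
For fixed $a$, the numbers $u_{a,r}$ form a geometric progression with ratio $2$. Only $O(\kappa)$ of them lie in $((\ln k)/100,\ln n]$, and the larger ones contribute at most $2/\ln n$ in total. So the inner sum is $O(\kappa/\log n)$. The lemma follows from $\sum_aQ_a=Q$ and $|R|=\Theta(\log k)$.\qed

\subsection{Proof of Lemma~\ref{lem:unexposed}}\label{sec:unexposed}

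Fix the algorithm's random choices and all the data of the blocks other than $j$. Write $v=v_j$ and $W=W_j$. Let $y_t$ be the $t$-th measurement minus the contribution of the other blocks. Then $x^{(t)}$ is a function of $y_1,\dots,y_{t-1}$, and the output $J$ is a function of $y=(y_1,\dots,y_Q)$. For $i\in I_j$ we compare three laws of the pair $(v,y)$. In each of them $v$ has its prior distribution and the $\xi_t$ are independent standard Gaussians.
\begin{itemize}
\item Under $P_i$, we have $y_t=v(a_t)x^{(t)}_i+\xi_t$. This is the true law given $i_j=i$.
\item Under $\tilde P_i$, the same holds, except that $y_t=\xi_t$ whenever $t$ is late for $j$.
\item Under $P_0$, we have $y_t=\xi_t$ for all $t$.
\end{itemize}
Let $E_i$ be the event $J\cap I_j=\{i\}$. We must bound the average of $P_i(E_i,\,W\le z)$ over $i\in I_j$. The events $E_i$ are disjoint, so the average of $P_0(E_i)$ is at most $1/g$.

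\emph{Removing the late signal.} We have $dP_i/d\tilde P_i=e^{S-W/2}$, where $S=\sum_{t\text{ late}}v(a_t)x_i^{(t)}y_t$. Whether $t$ is late is determined by $v$ and $y_1,\dots,y_{t-1}$. Given these, a late $y_t$ is a standard Gaussian under $\tilde P_i$. Hence $e^{2S-2W}$ has mean $1$ under $\tilde P_i$. The density ratio equals $1$ when $W=0$, and in general the Cauchy--Schwarz inequality applies. This gives
\begin{equation}\label{eq:late}
P_i(E_i,\,W=0)\le\tilde P_i(E_i)\qquad\text{and}\qquad P_i(E_i,\,W\le z)\le\sqrt{e^z\,\tilde P_i(E_i)}.
\end{equation}

\emph{Removing the early signal.} Let $\Lambda$ be the density of the law of $y$ under $\tilde P_i$ with respect to its law under $P_0$. The values $v(a)$ are independent, so
\[
\Lambda=\prod_a\Lambda_a,\qquad\Lambda_a=1+\sum_{r\in R}\beta_r(\Lambda_{a,r}-1).
\]
Here $\Lambda_{a,r}$ is the product of $\exp(\nu_rx_i^{(t)}y_t-\nu_r^2/2)$ over the first $m_r$ measurements $t$ at address $a$, or over all of them if there are fewer. We regard these quantities as evolving with the measurements. Let $N_a$ be the number of measurements made so far at $a$, and define the potential
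\[
\Pi_a=1+2\sum_r\beta_r(\Lambda_{a,r}-1)+|R|\sum_r\beta_r^2\,e^{4\nu_r^2\max\{m_r-N_a,\,0\}}(\Lambda_{a,r}-1)^2.
\]
Initially $\Pi_a=1$. At all times $\Pi_a\ge\Lambda_a^2$ by Cauchy--Schwarz, and $\Lambda_a\ge1-\sum_r\beta_r\ge1/2$.

Consider one measurement at $a$ under $P_0$, conditioned on the past. The terms with $N_a\ge m_r$ do not change. If $N_a<m_r$, then $\Lambda_{a,r}$ is multiplied by a variable with mean $1$ and second moment $e^{\nu_r^2}\le1+2\nu_r^2$. So the linear part of $\Pi_a$ keeps its mean, and the new value $\Lambda'_{a,r}$ satisfies
\[
\E\big[(\Lambda'_{a,r}-1)^2\big]\le(\Lambda_{a,r}-1)^2+2\nu_r^2\Lambda_{a,r}^2\le(1+4\nu_r^2)(\Lambda_{a,r}-1)^2+4\nu_r^2.
\]
The exponential weight drops by a factor $e^{-4\nu_r^2}$, which cancels the factor $1+4\nu_r^2$. That weight never exceeds $k^{0.04}$. So the expected increase of $\Pi_a$ is at most
\[
4k^{0.04}|R|\sum_r\beta_r^2\nu_r^2=4k^{0.04}\,\frac{\nu^2}{k^2}\sum_{r\in R}r\le8\nu^2k^{-1.71}.
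\]
Since $\Pi_a\ge1/4$, this is at most $\zeta\Pi_a$ for large $k$, where $\zeta=\nu^2k^{-3/2}$. A measurement changes only one factor of $\prod_a\Pi_a$. Therefore
\[
\E_{P_0}[\Lambda^2]\le(1+\zeta)^Q\le e^{\zeta Q},\qquad\text{and by \eqref{eq:Qsmall},}\qquad\zeta Q\le k^{-1/2}\ln k\cdot\ln n.
\]

\emph{Conclusion.} Suppose $n\le k^2$. Then $z=0$ and $\zeta Q=o(1)$, so
\[
\tilde P_i(E_i)\le P_0(E_i)+\sqrt{e^{\zeta Q}-1}=P_0(E_i)+o(1).
\]
By \eqref{eq:late}, the average we need is at most $1/g+o(1)\le1/2+o(1)$.

Suppose instead $n>k^2$. Then $g\ge\sqrt n/2$ and $e^{\zeta Q}=n^{o(1)}$. Cauchy--Schwarz gives $\tilde P_i(E_i)\le\sqrt{e^{\zeta Q}P_0(E_i)}$. By \eqref{eq:late} and concavity, the average is at most
\[
e^{z/2}\big(e^{\zeta Q}/g\big)^{1/4}\le2n^{1/16-1/8+o(1)}=o(1).
\]
These bounds hold for every choice fixed at the start of the proof, so the lemma follows.\qed

\section{Proof of the Main Structural Lemma: Lemma~\ref{lem:structural}}\label{sec:structural}

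We return to the notation of Section~\ref{sec:upper}. We work with a smooth convex substitute for $\phi$. Let $\psi$ be the even function with
\[
\psi(0)=\psi'(0)=0\qquad\text{and}\qquad\psi''(t)=\min\big\{1,\sqrt{\eps/|t|}\big\}.
\]
Then $\phi(t)=t^2\psi''(t)$. For $0<t\le a$ we have $\psi''(a)\le\psi''(t)\le\psi''(a)\sqrt{a/t}$. Substituting these bounds into $\psi(a)=\int_0^a(a-t)\psi''(t)\,dt$ gives
\begin{equation}\label{eq:psi}
\tfrac12\phi\le\psi\le\tfrac43\phi.
\end{equation}
Also $\psi(t)\le t^2/2$. For $\sigma\in[0,1]$ define
\[
w(\sigma)=\sum_{i\in\ol J}\ \E_{\substack{x\sim p\\ Z\sim\calS_\sigma(\ol J)}}\big[\psi(\mu_i(x,Z))\big].
\]
By Fact~\ref{fact:bias}(c) and Jensen's inequality, $w$ is nonincreasing. The first lemma below bounds the total bias from below. The second will let us charge unstable coordinates to the decrease of $w$.

\begin{lemma}\label{lem:chain}
If $d_J(p)\ge\eps$, then $\int_0^1w(\sigma)\,d\sigma\ge\eps^2/18$.
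\end{lemma}

\begin{proof}
Give each $i\in\ol J$ an independent uniform label $u_i\in[0,1]$, and draw $x\sim p$. Reveal $x_J$ first, and then the other coordinates in decreasing order of label. Just before $x_i$ is revealed, its conditional mean is
\[
m_i=\mu_i\big(x,\{j\in\ol J:u_j<u_i\}\big).
\]
Conditioning on $u_i=\sigma$ and using Fact~\ref{fact:bias}(a), we get $\E\sum_i\psi(m_i)=\int_0^1w(\sigma)\,d\sigma$. By \eqref{eq:psi}, it suffices to show that $\Phi=\E\sum_i\phi(m_i)$ is at least $\eps^2/9$.

Let $q$ be the junta over $J$ with the same marginal on $J$ as $p$. The chain rule gives $p(x)/q(x)=\prod_{i\in\ol J}(1+m_ix_i)$. Write $t^+=\max\{t,0\}$. Since $1-1/t\le\ln t\le t-1$,
\[
\eps\le\dtv(p,q)=\E\Big[\Big(1-\frac{q(x)}{p(x)}\Big)^+\Big]\le\E\Big[\Big(\sum_im_ix_i\Big)^+\Big].
\]
We split the last sum according to the size of $m_i$:
\[
\sum_im_ix_i\le\sum_{|m_i|\le\eps}m_i(x_i-m_i)+\sum_{|m_i|\le\eps}m_i^2+\sum_{|m_i|>\eps}|m_i|.
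\]
Given the labels, the first sum on the right is a sum of martingale differences. Its second moment is therefore at most $\E\sum_{|m_i|\le\eps}m_i^2\le\Phi$. Each term of the other two sums is at most $\phi(m_i)/\eps$. Hence $\eps\le\sqrt\Phi+\Phi/\eps$, which forces $\Phi\ge\eps^2/9$.
\end{proof}

Let $D(a,a')=\psi(a)-\psi(a')-\psi'(a')(a-a')\ge0$ be the Bregman divergence of $\psi$.

\begin{lemma}\label{lem:bregman}
If $a$ is a real number and $a'$ is a bounded random variable with $\E|a'-a|>|a|/8$, then $\E[D(a,a')]\ge\psi(a)/400$.
\end{lemma}

\begin{proof}
We may assume $a\ne0$. The function $\psi''(t)$ is nonincreasing in $|t|$, and $u\,\psi''(|a|+u)$ is nondecreasing in $u\ge0$. By Taylor's formula,
\[
D(a,a')=\int_{a'}^a(a-t)\psi''(t)\,dt\ge\int_0^{|a'-a|}u\,\psi''(|a|+u)\,du
\ge\Big(|a'-a|-\frac{|a|}{16}\Big)\cdot\frac{|a|}{16}\,\psi''\Big(\frac{17|a|}{16}\Big).
\]
Take expectations and use $\psi''(17|a|/16)\ge\sqrt{16/17}\,\psi''(a)$. This gives $\E[D(a,a')]\ge\phi(a)/264$, and \eqref{eq:psi} completes the proof.
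\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structural}]
Let $\Sigma=\sum_{b=1}^B\Delta_bw(\sigma_b)$. Since $w$ is nonincreasing, $\Sigma\ge\int_{\sigma_B}^1w$. If $\sigma\le1/(2k)$, then $Z\sim\calS_\sigma(\ol J)$ avoids all relevant variables with probability at least $1/2$. So Fact~\ref{fact:bias}(a) gives $w(\sigma)\ge w(0)/2$ for such $\sigma$. Integrating over $[1/(4k),1/(2k)]$ yields
\begin{equation}\label{eq:boundary}
\sigma_Bw(0)\le\frac{w(0)}{4k}\le2\Sigma.
\end{equation}
Therefore $\int_0^1w\le\Sigma+\sigma_Bw(0)\le3\Sigma$, and Lemma~\ref{lem:chain} gives $\Sigma\ge\eps^2/54$. We now remove from $\Sigma$ the contributions of unstable coordinates and of small biases.

Fix $b$. Draw $x\sim p$, $Z\sim\calS_{\sigma_b}(\ol J)$ and $A\sim\calS_{\alpha_b}(\ol J)$ independently. Let $a_i=\mu_i(x,Z)$ and $a_i'=\mu_i(x,Z\cup A)$. By Fact~\ref{fact:bias}(c), the term $\psi'(a_i')(a_i-a_i')$ has mean zero. The set $Z\cup A$ has law $\calS_\sigma(\ol J)$ for some $\sigma\le\sigma_b+\alpha_b\le\sigma_{b-1}$. Hence
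\[
\sum_{i\in\ol J}\E[D(a_i,a_i')]=w(\sigma_b)-w(\sigma)\le w(\sigma_b)-w(\sigma_{b-1}).
\]
Apply Lemma~\ref{lem:bregman} for each fixed $(x,Z)$. It shows that coordinates which are not $\alpha_b$-stable contribute at most $400(w(\sigma_b)-w(\sigma_{b-1}))$ to $w(\sigma_b)$. Now sum by parts, using $\Delta_b-\Delta_{b+1}=\eta\Delta_b$, the bound $\Delta_B\le2\eta\sigma_B$, and \eqref{eq:boundary}:
\[
\sum_{b=1}^B\Delta_b\big(w(\sigma_b)-w(\sigma_{b-1})\big)\le\eta\sum_{b=1}^{B-1}\Delta_bw(\sigma_b)+\Delta_Bw(\sigma_B)\le5\eta\Sigma.
\]
So unstable coordinates contribute at most $2000\eta\Sigma\le\Sigma/2$ to $\Sigma$.

At most $k$ coordinates have nonzero bias, $\psi(t)\le t^2/2$, and $\sum_b\Delta_b\le1$. So coordinates with $\mu_i(x,Z)^2\le\theta$ contribute at most $k\theta/2=\eps^2/216$ to $\Sigma$. What remains is
\[
\sum_{b=1}^B\Delta_b\E_{x,Z}\Bigg[\sum_{i\in\calG_b(x,Z)}\psi\big(\mu_i(x,Z)\big)\Bigg]\ge\frac\Sigma2-\frac{\eps^2}{216}\ge\frac{\eps^2}{216}.
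\]
Since $\alpha_b\ge\Delta_b/2$ and $\phi\ge\frac34\psi$, the sum in Lemma~\ref{lem:structural} is at least $\eps^2/576$.
\end{proof}

\end{document}
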